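\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\aff}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Sharp rates for the asymptotic rigidity of chirotope extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a full-dimensional configuration of $n$ points in $\R^d$, $d\ge2$. Goaoc and Padrol proved that one can add $O(\log\frac1\varepsilon)$ generic points to $P$ so that the resulting chirotope determines $P$ within distance $\varepsilon$, up to a direct affine transform. We show that
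\[\pth{\frac{d(n-d-1)}{d^2-1}+o(1)}\frac{\log\frac1\varepsilon}{\log\log\frac1\varepsilon}\]
generic points suffice for every $P$. For almost every $P$ this is optimal, leading constant included, even if nongeneric extensions are allowed. For configurations with algebraic coordinates the optimal order is $\log\log\frac1\varepsilon$. We also show that, for almost every $P$, the set of all its $k$-point extensions determines $P$ with precision exactly $k^{-(d^2-1+o(1))k}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. By a \defn{point configuration} we mean a family $P=\{p_i\}_{i\in X}\in(\R^d)^X$ of points, not necessarily distinct, indexed by a finite set of labels. For $d+1$ points of $\R^d$ we put
\[D(z_0,\dots,z_d):=\det\begin{pmatrix}z_0&\cdots&z_d\\1&\cdots&1\end{pmatrix},\]
and call the sign of this number their \defn{orientation}. The \defn{chirotope} $\chi_P\colon X^{d+1}\to\{-,0,+\}$ lists the orientations of all $(d+1)$-tuples of $P$. An \defn{extension} $\widehat P$ of $P$ is obtained by adding points with new labels. It is \defn{generic} if each added point avoids all hyperplanes spanned by the other points of $\widehat P$. A chirotope is \defn{realizable on top of} $Q$ if it is the chirotope of an extension of $Q$.

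\medskip

How much does the chirotope of an extension know about $P$? For $P,Q\in(\R^d)^X$, let
\[\dist(P,Q):=\inf_\varphi\,\max_{i\in X}\|p_i-\varphi(q_i)\|_2,\]
where $\varphi$ ranges over the direct (orientation-preserving) affine transforms. Call an extension $\widehat P$ of $P$ \defn{$\varepsilon$-rigid} if $\dist(P,Q)<\varepsilon$ whenever $\chi_{\widehat P}$ is realizable on top of $Q$. Let $\kappa(P,\varepsilon)$ be the least number of added points in an $\varepsilon$-rigid extension, and let $\kappa^\gen(P,\varepsilon)\ge\kappa(P,\varepsilon)$ be the same minimum over generic extensions. Throughout, logarithms are in base $2$ and
\[L:=\log\tfrac1\varepsilon .\]
Goaoc and Padrol~\cite[Theorem~2]{GP} proved that $\kappa^\gen(P,\varepsilon)=O(L)$ for every full-dimensional $P$. Here and below, implied constants may depend on $P$. Our main result gives the true asymptotics.

\begin{theorem}\label{t:main}
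Let $d\ge2$ and $n\ge d+2$. Every full-dimensional configuration $P$ of $n$ points in $\R^d$ satisfies, as $\varepsilon\to0$,
\begin{equation}\label{eq:upper}
\kappa^\gen(P,\varepsilon)\le\frac{d(n-d-1)}{d^2-1}\cdot\frac L{\log L}\pth{1+O\pth{\frac{\log\log L}{\log L}}}.
\end{equation}
Conversely, Lebesgue-almost every configuration $P$ of $n$ points in $\R^d$ satisfies
\begin{equation}\label{eq:lower}
\kappa(P,\varepsilon)\ge\frac{d(n-d-1)}{d^2-1}\cdot\frac L{\log L}\pth{1+\frac{\log\log L-O(1)}{\log L}}.
\end{equation}
\end{theorem}

\noindent
For instance, a typical planar quadrilateral requires $(\frac23+o(1))L/\log L$ points. Both the leading term of~\eqref{eq:upper} and the order of its error term are optimal, and at first order genericity comes at no cost.

\medskip

Special configurations need fewer points. Express the points of $P$ in an affine basis taken from $P$. The \defn{transcendence degree} of $P$ is that of the field generated over $\Q$ by these coordinates. It does not depend on the basis, and it is at most $d(n-d-1)$.

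\begin{theorem}\label{t:alg}
Let $d\ge2$, and let $P$ be a full-dimensional configuration of $n\ge d+2$ points in $\R^d$ with transcendence degree $t$.
\begin{itemize}
\item[(i)] If $t\ge1$, then \eqref{eq:upper} holds with $t$ in place of $d(n-d-1)$. For each $1\le t\le d(n-d-1)$, some such $P$ satisfies \eqref{eq:lower} with $t$ in place of $d(n-d-1)$.
\item[(ii)] If $t=0$, then $\kappa^\gen(P,\varepsilon)=O(\log\log\frac1\varepsilon)$.
\item[(iii)] If $P$ has at least $d+2$ distinct points, then $\kappa(P,\varepsilon)=\Omega(\log\log\frac1\varepsilon)$, whatever the value of $t$.
\end{itemize}
\end{theorem}

One can also use all extensions of a given size at once. Let $[P]_k$ be the set of configurations $Q$ such that the chirotope of every extension of $P$ by at most $k$ points is realizable on top of $Q$. Let $[P]^\gen_k\supseteq[P]_k$ be defined likewise from generic extensions only. Denote by $\rho_k(P)\le\rho_k^\gen(P)$ the suprema of $\dist(P,\cdot)$ over these two sets. By \cite[Theorem~1]{GP}, the intersection of all the $[P]_k^\gen$ is the direct affine class of $P$. We determine the speed of this convergence, whose exponent does not depend on $n$.

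\begin{theorem}\label{t:all}
Let $d\ge2$ and $n\ge d+2$. As $k\to\infty$, every full-dimensional configuration $P$ of $n$ points in $\R^d$ satisfies
$\rho_k^\gen(P)\le k^{-(d^2-1)k}(\log k)^{O(k)}$,
and almost every one satisfies
$\rho_k(P)\ge k^{-(d^2-1)k}\,2^{-O(k)}$.
\end{theorem}

\subsection{Proof overview}

Up to relabeling the added points, the $k$-point extensions of $n$-point configurations have at most $2^{O(k)}k^{(d^2-1)k}$ chirotopes. An added point thus carries at most about $(d^2-1)\log k$ bits, whereas locating $P$ takes $d(n-d-1)L$ bits. This is the source of~\eqref{eq:lower} (Section~\ref{s:lower}). The main task is to build a generic extension in which almost every point reaches this capacity.

\medskip

We first combine scatterings (Section~\ref{s:scattering}) and Von Staudt constructions (Section~\ref{s:vS}) to let a generic extension run a program on the coordinates of its own points. This loses a constant factor, so we can only afford it for a vanishing fraction of the work.

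\medskip

The rest is done by \emph{chains} (Section~\ref{s:chains}), which are the main new ingredient. Each point of a chain lies close to $d$ hyperplanes. These are spanned by its predecessor and by $d^2-1$ points chosen in a common table, and each choice encodes a digit. The table consists of very small clusters, so the orientation constraints are almost linear and the chain adds up its digits. A chain only bounds its value from above, and a second chain for the opposite bound would double the cost. Instead, we bound from below the \emph{sum} of the values of all chains. This one inequality is cheap, and it forces all the upper bounds to be nearly tight.

\medskip

All this takes place in projective coordinates relative to a simplex. Taking that simplex very large turns projective information into affine information (Section~\ref{s:affine}). The theorems are assembled in Section~\ref{s:proofs}.

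\subsection{Context, motivation, and related work}

\subsubsection*{Rigidity of chirotopes.}
By Mn\"ev's theorem~\cite{Mnev}, the realizations of a chirotope can form a very complicated set. The question of how extensions cut this set down, and the classes $[P]_k$, are due to Goaoc and Padrol~\cite{GP}. To our knowledge their $O(L)$ bound was the best available. Our proofs follow theirs in combining Von Staudt constructions with scatterings, but do not rely on their statements. Projective rigidity results of a different kind are known for limits of order types~\cite{GHJSV}.

\subsubsection*{Von Staudt constructions and scatterings.}
Encoding arithmetic by incidences is classical~\cite{RG}. The removal of incidences by scattering goes back to Las Vergnas~\cite{LV}, Mn\"ev~\cite{Mnev}, and Jaggi, Mani-Levitska, Sturmfels and White~\cite{JMSW}; versions in arbitrary dimension appear in~\cite{GP}. Sections~\ref{s:scattering} and~\ref{s:vS} repackage these ideas. Goodman, Pollack and Sturmfels~\cite{GPS} used repeated squaring to force doubly exponential scales in a chirotope, and bounds from real algebraic geometry to show that this is extremal. Theorem~\ref{t:alg}(ii) and~(iii) use the same two ideas.

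\subsubsection*{The cost of computing a number.}
The order $L/\log L$ is familiar in arithmetic complexity. De Melo and Svaiter~\cite{dMS} and Moreira~\cite{Moreira} studied the number of operations needed to compute an $L$-bit integer, and Moreira showed that it is typically $(1+o(1))L/\log L$. Gashkov~\cite{Gashkov} studied the approximate computation of real numbers. Our use of a precomputed table of digits comes from Brauer's method for addition chains~\cite{Brauer}. Running such computations through Von Staudt constructions spends several points on each operation, which does not give the constant of Theorem~\ref{t:main}.

\subsubsection*{Counting realizable chirotopes.}
Goodman and Pollack~\cite{GoPo} and Alon~\cite{Alon} showed that $k$ labeled points in $\R^d$ have $k^{(d^2+o(1))k}$ chirotopes. Our almost-everywhere lower bounds combine their method with a counting argument in the manner of Shannon~\cite{Shannon}.

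\section{Terminology and preliminaries}\label{s:prelim}

We use $\|\cdot\|$ for the maximum norm, $\aff{\cdot}$ for affine hulls, $e_1,\dots,e_d$ for the standard basis, and $\one:=e_1+\dots+e_d$. A configuration $A'$ \defn{respects} a configuration $A$ with the same labels if $\chi_{A'}$ agrees with $\chi_A$ wherever $\chi_A$ is nonzero. In that case, if a point of $A$ is interior to a $d$-simplex spanned by points of $A$, the same holds for the corresponding points of $A'$.

\medskip

We take $X=\{0,\dots,n-1\}$, labeled so that $p_0,\dots,p_d$ is an affine basis, and put $m:=d(n-d-1)$. If $q_0,\dots,q_d$ is an affine basis, let $\nu_Q$ be the affine map that sends it to $0,e_1,\dots,e_d$, and let
\[\alpha(Q):=\pth{\nu_Q(q_{d+1}),\dots,\nu_Q(q_{n-1})}\in\R^m .\]
This vector is invariant under invertible affine maps. For $a\in\R^m$, let $P_a$ be the configuration that begins with $0,e_1,\dots,e_d$ and has $\alpha(P_a)=a$.

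\begin{lemma}\label{l:dist}
There is a constant $c=c(P)$ such that every $Q$ with $\chi_Q=\chi_P$ satisfies
\[\tfrac1c\min\{1,\|\alpha(P)-\alpha(Q)\|\}\le\dist(P,Q)\le c\,\|\alpha(P)-\alpha(Q)\|.\]
\end{lemma}
\begin{proof}
For the upper bound use $\varphi=\nu_P^{-1}\circ\nu_Q$, which is direct because the two bases have the same orientation. The lower bound holds because $\alpha$ is Lipschitz near $P$ and $\alpha(\varphi(Q))=\alpha(Q)$.
\end{proof}

Applying one invertible affine map to all configurations involved preserves genericity and the realizability of $\chi_{\widehat P}$ on top of $Q$, and changes $\dist$ by a bounded factor. None of our estimates is affected by such a factor, so \emph{we assume from now on that $P=P_a$ for some $a\in\R^m$}. As $Q\mapsto(q_0,\dots,q_d,\alpha(Q))$ is a diffeomorphism on an open set of full measure, it suffices to prove the almost-everywhere statements for almost every $a$.

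\medskip

The lower bounds use two results from real algebraic geometry. Given polynomials in $v$ real variables, a \defn{cell} is a connected component of a nonempty set obtained by prescribing the sign ($-$, $0$ or $+$) of each of them.
\begin{itemize}
\item[(F1)] A family of $s$ polynomials of degree at most $\Delta$ has at most $\sum_{j=0}^v\binom sj4^j\Delta(2\Delta-1)^{v-1}$ cells~\cite{BPR}. This is at most $(8e\Delta s'/v)^v$ for any integer $s'\ge\max(s,v)$.
\item[(F2)] If the polynomials have degree at most $\Delta$, with $\Delta\ge2$, and integer coefficients of at most $b$ bits, then each cell contains a point of norm at most $2^{b\Delta^{O(v)}}$; see \cite[Chapter~13]{BPRbook} and \cite[Theorem~4 and Remark~1]{BR}.
\end{itemize}

\section{Tools: Scatterings}\label{s:scattering}

A \defn{construction} over $P$ is an extension $A$ of $P$ whose added points are ordered, after those of $P$, and are each declared \defn{free} or \defn{bound}. A bound point $x$ comes with the labels of earlier points $y_1,y_2,z_1,\dots,z_d$ such that
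\begin{equation}\label{eq:bound}
\aff{y_1,y_2}\text{ is a line, }\aff{z_1,\dots,z_d}\text{ is a hyperplane, and their intersection is }\{x\}.
\end{equation}
Any other incidences or coincidences are allowed. A \defn{copy} of $A$ is a configuration that respects $A$ and satisfies~\eqref{eq:bound}, with the same labels, for every bound point. We mark the points of a copy with primes.

\begin{lemma}\label{l:scatter}
Let $A$ be a construction over $P$ with $r$ free and $b$ bound points. There is a generic extension $\widehat P$ of $P$ by $r+2^db$ points such that, if $\chi_{\widehat P}$ is realizable on top of $Q$, then $Q$ extends to a copy of $A$.
\end{lemma}
\begin{proof}
We use induction on $b$. If $b=0$, perturb the added points so that their coordinates become algebraically independent over the field generated by the coordinates of $P$. This gives a generic extension $\widehat P$. For a small perturbation $\widehat P$ respects $A$, and so does every realization of $\chi_{\widehat P}$.

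If $b>0$, let $x$ be the last bound point, with notation as in~\eqref{eq:bound}. Complete $y_1,y_2$ to an affine basis $y_1,\dots,y_{d+1}$ with points of $P$. For $1\le i<d$ let $f_i(z)$ be $D(y_1,\dots,y_{d+1})$ with $z$ in place of $y_{i+2}$, and let $f_d(z):=D(z_1,\dots,z_d,z)$. The affine map $f=(f_1,\dots,f_d)$ has $x$ as its only zero, so it is bijective. Replace $x$ by the $2^d$ free points $x_\sigma:=f^{-1}(\delta\sigma)$, $\sigma\in\{-1,1\}^d$. Here $\delta>0$ is so small that substituting any $x_\sigma$ for $x$ changes no nonzero orientation of $A$. This yields a construction $A_1$ with $b-1$ bound points, and it suffices to turn any copy $A_1'$ of $A_1$ into a copy of $A$ without changing the points labeled by $X$.

Define $f'$ from $A'_1$ by the same determinants. Then $f'(x'_\sigma)$ has sign vector $\sigma$. Every nonzero linear form is positive on one of these $2^d$ vectors, so $0$ is interior to their convex hull. Hence $f'$ is bijective, and its zero $x'$ is a convex combination of the $x'_\sigma$. Since $y'_1,\dots,y'_{d+1}$ is an affine basis, $f'_1,\dots,f'_{d-1}$ cut out the line $\aff{y_1',y_2'}$. Since $f'_d$ is not constant, it cuts out the hyperplane $\aff{z'_1,\dots,z'_d}$. So $x'$ satisfies~\eqref{eq:bound}. Finally, take a tuple of $A$ that contains $x$ and has nonzero orientation. It has that same orientation in $A_1'$ when any $x'_\sigma$ stands for $x$, hence also when $x'$ does, because $D$ is affine in each argument. Replacing the $x'_\sigma$ by $x'$ therefore gives a copy of $A$.
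\end{proof}

\section{Tools: Von Staudt constructions}\label{s:vS}

A \defn{frame} $F=(v_0,\dots,v_d,u)$ consists of the vertices of a $d$-simplex and a point $u$ interior to it. It \defn{encloses} the points interior to that simplex. If $\lambda_0,\dots,\lambda_d$ are the barycentric coordinates of the simplex and $\mu_i:=\lambda_i(u)$, we give a point $z$ the homogeneous coordinates $(\lambda_0(z)/\mu_0:\dots:\lambda_d(z)/\mu_d)$. The map
\[\gamma_F(z):=\pth{\frac{\lambda_i(z)/\mu_i}{\lambda_0(z)/\mu_0}}_{1\le i\le d}\]
is a bijection from the open simplex to $\R_{>0}^d$.

A \defn{program} $\Pi$ with constants in a finite set $K\subset\Q$ takes as input a configuration in $\R^d_{>0}$. It is a sequence of $|\Pi|\ge1$ instructions. Each instruction either produces a value or tests whether an earlier value is strictly positive. A value is an element of $K$, a coordinate of an input point, or the sum, difference or product of two earlier values. The program \defn{accepts} its input if all tests succeed. We always assume $\frac12,1,2\in K$. Binary expansions then let us compute a positive integer $j$, as well as $2^j$ and $2^{-j}$, with $O(1+\log j)$ instructions.

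In the next lemma it is essential that the coefficient of $r$ is $1$.

\begin{lemma}\label{l:program}
Let $Z$ be an extension of $P$ by $r$ points, $F$ a frame enclosing $Z$, and $\Pi$ a program with constants in $K$ that accepts $\gamma_F(Z)$. There is a generic extension $\widehat P$ of $P$ by at most $r+c(d,K)|\Pi|$ points with the following property. If $\chi_{\widehat P}$ is realizable on top of $Q$, then there are an extension $Z'$ of $Q$ and a frame $F'$ enclosing $Z'$ such that $\gamma_{F'}(Z')$ respects $\gamma_F(Z)$ and is accepted by $\Pi$.
\end{lemma}
\begin{proof}
We describe a construction $A$ over $P$ whose free points are those of $F$ and the $r$ added points of $Z$. All its bound points have nonnegative homogeneous coordinates, so they lie in the closed simplex and none is at infinity.

Write $[a,b]$ for the point $(1:a:b:\dots:b)$ of the plane $H:=\aff{v_0,v_1,u}$, so that $v_0=[0,0]$ and $u=[1,1]$. The first two bound points are
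\[g:=\aff{v_0,u}\cap\aff{v_1,\dots,v_d}=(0:1:\dots:1),\qquad
h:=\aff{v_1,g}\cap\aff{v_0,v_2,\dots,v_d}=(0:0:1:\dots:1).\]
In the coordinates $[a,b]$, the lines of $H$ through $v_1$, $h$ and $g$ are respectively horizontal, vertical and of slope~$1$. The intersection point of two distinct lines of $H$ spanned by earlier points can be added as a bound point. Indeed, $v_0,v_1,u,v_3,\dots,v_d$ is an affine basis, so joining one of the lines with $v_3,\dots,v_d$ gives a hyperplane that meets $H$ in that line.

We represent a number $a>0$ by the point $[a,a]$ of $\aff{v_0,u}$. The $i$th coordinate of $\gamma_F(z)$ is represented by the intersection of $\aff{v_0,u}$ with the hyperplane spanned by $z$ and the $v_j$, $j\notin\{0,i\}$. Given $[a,a]$ and $[b,b]$, we proceed as follows.
\begin{itemize}
\item The horizontal through $[b,b]$ meets the verticals through $v_0$ and $u$ in $[0,b]$ and $[1,b]$.
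\item The line of slope $1$ through $[0,b]$ meets the vertical through $[a,a]$ in $[a,a+b]$.
\item The line $\aff{v_0,[1,b]}$ meets the vertical and the horizontal through $[a,a]$ in $[a,ab]$ and $[a/b,a]$.
\end{itemize}
Projecting horizontally or vertically onto $\aff{v_0,u}$ gives the points representing $a+b$, $ab$ and $a/b$. These steps are valid in every frame and for all $a,b>0$.

We hold each value $x$ of $\Pi$ as a pair of positive numbers with $x=x^+-x^-$. Constants and input coordinates can be put in this form with $O_{d,K}(1)$ bound points. Sums, differences and products of such pairs only need sums and products of positive numbers. This defines $A$, which has $O_{d,K}(|\Pi|)$ bound points. Let $\widehat P$ be given by Lemma~\ref{l:scatter}.

Suppose that $\chi_{\widehat P}$ is realizable on top of $Q$, and extend $Q$ to a copy $A'$ of $A$. As $A'$ respects $A$, the points $F'$ form a frame that encloses $Z'$, and its simplex has the same orientation as that of $F$. The orientation of $d+1$ points of the simplex of a frame is the orientation of that simplex times the sign of the determinant of their nonnegative homogeneous coordinates. Hence $\gamma_{F'}(Z')$ respects $\gamma_F(Z)$. By~\eqref{eq:bound} and induction, the bound points of $A'$ represent, in the frame $F'$, the values of $\Pi$ on the input $\gamma_{F'}(Z')$. For a tested value $x$, the homogeneous coordinates of $([x^-,x^-],[x^+,x^+],v_2,\dots,v_d)$ have determinant $x^+-x^-$. This is positive in $A$, hence in $A'$, so $\Pi$ accepts $\gamma_{F'}(Z')$.
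\end{proof}

\section{A configuration that stores $d^2-1$ digits per point}\label{s:chains}

In this section and the next, $L$ is a sufficiently large integer. We put
\[\varepsilon:=2^{-L},\qquad\theta:=\varepsilon^2,\qquad\eta:=\varepsilon^4,\qquad T:=\lceil\log L\rceil,\qquad B:=N^{(d^2-1)T},\]
where $N$ is the largest power of $2$ not exceeding $L/\log^3L$. Then $\log B=\Theta(\log^2L)$, so every fixed power of $LTB$ is $o(1/\varepsilon)$.

\subsection{A periodic skeleton}

For $s\ge0$, let $\ell_s$ be the first coordinate form of $\R^d$ if $s$ is even, and the second one if $s$ is odd. Fix a rational point $b_0$, put $b_1:=b_0+e_2$, $b_2:=b_0+e_1+e_2$, $b_3:=b_0+e_1$, and continue with period $4$. Then $\ell_{s-1}(b_s-b_{s-1})=0$. For $s\ge1$, define linear forms $w_{s,1},\dots,w_{s,d}$ by letting $w_{s,i}$ be the $i$th coordinate form for $i\ge3$, and
\[w_{s,1}:=d\,\ell_{s-1},\qquad w_{s,2}:=\ell_s-d\,\ell_{s-1}-\sum_{i\ge3}w_{s,i}.\]
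These $d$ forms are linearly independent and their sum is $\ell_s$.

For each $(s,i)$, choose a rational vector $r_{s,i}$ with $w_{s,i}(r_{s,i})=d$. Choose also affinely independent rational points $c_{s,i,1},\dots,c_{s,i,d}$ in the hyperplane $b_s+\ker w_{s,i}$, with centroid $b_s$, and such that
\[c_{s,1,1}=b_{s-1}.\]
To do so, take a rational basis $g_1,\dots,g_{d-1}$ of $\ker w_{s,i}$, with $g_1=b_{s-1}-b_s$ if $i=1$, and use the points $b_s+g_j$ and $b_s-\sum_jg_j$. We make these choices $4$-periodic in $s$ and independent of $L$, and translate so that all the points lie in $\R^d_{>0}$. Only finitely many objects are involved, so all implied constants below are uniform in $s$.

\begin{lemma}\label{l:linear}
For each $(s,i)$ there is a constant $\tau_{s,i}\ne0$ such that, for all vectors $\delta_1,\dots,\delta_d,\xi$ of norm $O(B^2)$,
\[\frac{\tau_{s,i}}\eta\,D(c_{s,i,1}+\eta\delta_1,\dots,c_{s,i,d}+\eta\delta_d,\,b_s+\eta\xi)=w_{s,i}\Big(\frac1d\sum_{j=1}^d\delta_j-\xi\Big)+O(\eta B^4).\]
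\end{lemma}
\begin{proof}
Let $\zeta:=\xi-\frac1d\sum_j\delta_j$. Subtracting from the last column the average of the other columns turns it into $(\eta\zeta,0)$. So the determinant is $\eta\,\phi(\zeta)$, where $\phi$ is a linear form determined by the first $d$ columns. When all $\delta_j$ vanish, $\phi$ is nonzero and vanishes on $\ker w_{s,i}$, so it equals $-w_{s,i}/\tau_{s,i}$ for some $\tau_{s,i}\neq0$. In general its coefficients differ from these by $O(\eta B^2)$, and $\|\zeta\|=O(B^2)$.
\end{proof}

\subsection{The table and the chains}

A \defn{slot} is a triple $(s,i,j)$ with $1\le s\le T$, $1\le i,j\le d$ and $(i,j)\ne(1,1)$. We number the slots from $0$ to $(d^2-1)T-1$ and write $\sigma(s,i,j)$ for the number of a slot. Fix a $d$-simplex $\Sigma$ with rational vertices and the origin in its interior. The \defn{table} consists of
\begin{itemize}
\item the point $x_0:=b_0$;
\item the \defn{digit points} $c_{s,i,j}+\eta\,aN^{\sigma(s,i,j)}r_{s,i}$, for each slot $(s,i,j)$ and each integer $0\le a<N$;
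\item the vertices of the four simplices $b_s+\eta B^2\Sigma$, $0\le s\le3$, which we call \defn{cages}.
\end{itemize}
It has $O(TN)=O(L/\log^2L)$ points.

Let $0\le U<B$ be an integer, with expansion $U=\sum_\sigma a_\sigma N^\sigma$ in base $N$. The \defn{chain} of $U$ consists of $T$ points $x_s=b_s+\eta\xi_s$, $1\le s\le T$, defined as follows. Put $\xi_0:=0$. Given $\xi_{s-1}$, let
\[\delta_{s,1,1}:=\xi_{s-1},\qquad\delta_{s,i,j}:=a_\sigma N^\sigma r_{s,i}\quad\text{for }(i,j)\neq(1,1)\text{ and }\sigma=\sigma(s,i,j).\]
Thus $y_{s,i,j}:=c_{s,i,j}+\eta\delta_{s,i,j}$ is the point $x_{s-1}$ if $(i,j)=(1,1)$, and is a digit point otherwise. We let $\xi_s$ be the unique vector for which the $d$ quantities
\begin{equation}\label{eq:slack}
\Lambda_{s,i}:=w_{s,i}\Big(\frac1d\sum_{j=1}^d\delta_{s,i,j}-\xi_s\Big),\qquad1\le i\le d,
\end{equation}
are all equal to $\theta$. The \defn{value} of a point $x$ is $V(x):=\ell_T(x-b_T)/\eta$.

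\begin{lemma}\label{l:chain}
Let $C$ consist of the table and the chain of $U$. Then $C\subset\R^d_{>0}$ and $V(x_T)=U-dT\theta$. If $C'$ respects $C$, and each table point of $C'$ is within $\eta^2$ of its position in $C$, then $V(x'_T)\le U+\theta$.
\end{lemma}
\begin{proof}
Sum~\eqref{eq:slack} over $i$, and use $\sum_iw_{s,i}=\ell_s$, $w_{s,1}=d\,\ell_{s-1}$ and $\delta_{s,1,1}=\xi_{s-1}$. This gives
\begin{equation}\label{eq:step}
\ell_s(\xi_s)=\ell_{s-1}(\xi_{s-1})+\sum_{(i,j)\ne(1,1)}\frac1d\,w_{s,i}(\delta_{s,i,j})-\sum_{i=1}^d\Lambda_{s,i}.
\end{equation}
The slot numbered $\sigma$ contributes $a_\sigma N^\sigma$ to the middle sum. Hence $|\ell_s(\xi_s)|\le B$ for all $s$, and $V(x_T)=\ell_T(\xi_T)=U-dT\theta$. By~\eqref{eq:slack}, each $w_{s,i}(\xi_s)$ is then $O(B)$, so $\|\xi_s\|=O(B)$. It follows that $C\subset\R^d_{>0}$ and that $x_s$ is interior to the cage around $b_s$. Since $\eta B^4=o(\theta)$, Lemma~\ref{l:linear} also gives
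\begin{equation}\label{eq:sign}
\tau_{s,i}\,D(y_{s,i,1},\dots,y_{s,i,d},x_s)>0\qquad\text{for all }s,i.
\end{equation}

Now write the points of $C'$ as $x'_s=b_s+\eta\xi'_s$ and $y'_{s,i,j}=c_{s,i,j}+\eta\delta'_{s,i,j}$, and define $\Lambda'_{s,i}$ as in~\eqref{eq:slack}. We still have $\delta'_{s,1,1}=\xi'_{s-1}$, so~\eqref{eq:step} holds for the primed quantities. By assumption, $\|\xi'_0\|\le\eta$ and $\|\delta'_{s,i,j}-\delta_{s,i,j}\|\le\eta$ for every slot. As $C'$ respects $C$, each $x_s'$ lies in the corresponding cage of $C'$, whence $\|\xi'_s\|=O(B^2)$. So Lemma~\ref{l:linear} applies in $C'$. As~\eqref{eq:sign} also holds in $C'$, we get $\Lambda'_{s,i}\ge-O(\eta B^4)$. Summing~\eqref{eq:step} over $s$ yields
\[V(x'_T)=\ell_T(\xi'_T)\le U+O(T\eta B^4)\le U+\theta.\qedhere\]
\end{proof}

\subsection{One inequality for all the chains}

We now write real numbers in base $B$ and give each of their digits a chain.

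\begin{proposition}\label{p:store}
Let $\beta_1,\dots,\beta_t\in\R$ with $t\ge1$. There is a finite set $K\subset\Q$ such that, for every large integer $L$, there are a configuration $W$ in $\R^d_{>0}$ and a program $\Pi$ with constants in $K$ with the following properties.
\begin{itemize}
\item[(a)] $W$ has at most $\frac t{d^2-1}\cdot\frac L{\log N}+O(L/\log^2L)$ points, and $|\Pi|=O(L/\log^2L)$.
\item[(b)] $\Pi$ accepts $W$.
\item[(c)] $\Pi$ has $t$ designated values $Y_1,\dots,Y_t$, and on every accepted input that respects $W$ they satisfy $|Y_i-\beta_i|\le2\varepsilon$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $J:=\lceil L/\log B\rceil$ and $M:=tJ=O(L/\log^2L)$. Let $U_{i,1},\dots,U_{i,J}$ be the first $J$ digits of the fractional part of $\beta_i$ in base $B$, and let $S:=\sum_{i,j}U_{i,j}$. The configuration $W$ consists of one table and of the $M$ chains of the integers $U_{i,j}$. Distinct chains use distinct labels. Together the chains have $MT\le\frac{tL}{(d^2-1)\log N}+tT$ points, which gives the bound on the size of $W$. The program has four stages.
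\begin{itemize}
\item[1.] It computes the coordinates that the table points have in $W$, and tests that the corresponding input coordinates differ from them by less than $\eta^2$.
\item[2.] It reads the last point of each chain and computes its value $V_{i,j}$.
\item[3.] It computes the integer $S$ and tests that
\begin{equation}\label{eq:checksum}
\sum_{i,j}V_{i,j}>S-(dT+1)M\theta.
\end{equation}
\item[4.] It computes $Y_i:=\lfloor\beta_i\rfloor+\sum_{j=1}^JV_{i,j}B^{-j}$ by Horner's rule.
\end{itemize}
Note that $\Pi$ does not read the other points of the chains, and that it builds $S$ directly from its binary expansion, not from the $U_{i,j}$. The set $K$ contains the $\lfloor\beta_i\rfloor$ and the data of the skeleton and of $\Sigma$. The powers of two $\theta$, $\eta^{\pm1}$, $N$, $B^{\pm1}$ and the integer $(dT+1)M$ cost $O(\log L)$ instructions, and $S<MB$ costs $O(\log^2L)$. The numbers $aN^\sigma$ are obtained by one addition each, so the rest of stage~1 costs $O(TN)$. The rest of stages 2--4 costs $O(M)$. This proves~(a).

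On the input $W$ we have $\sum V_{i,j}=S-dTM\theta$ by Lemma~\ref{l:chain}, which proves~(b).

On an accepted input that respects $W$, Lemma~\ref{l:chain} gives $V_{i,j}-U_{i,j}\le\theta$ for all $i,j$. By~\eqref{eq:checksum}, these $M$ differences add up to more than $-(dT+1)M\theta$. Therefore each of them satisfies
\[|V_{i,j}-U_{i,j}|\le(dT+2)M\theta\le\varepsilon.\]
Hence $|Y_i-\beta_i|\le B^{-J}+\varepsilon\sum_{j\ge1}B^{-j}\le2\varepsilon$, which is~(c).
\end{proof}

\section{From stored numbers to affine coordinates}\label{s:affine}

It remains to compare the coordinates of $P$ with the stored numbers. A program only sees projective coordinates, and we have no control on the frame $F'$ in Lemma~\ref{l:program}. However, on a tiny neighborhood of $\one$, the map $\gamma_{F'}^{-1}$ is almost affine, uniformly in $F'$.

\begin{proposition}\label{p:upper}
Let $I\subseteq\{1,\dots,m\}$, and let $t$ be the transcendence degree of $\Q(\alpha_j(P):j\in I)$. For every large integer $L$ there is a generic extension $\widehat P$ of $P$ by at most
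\[\frac t{d^2-1}\cdot\frac L{\log L}\pth{1+O\pth{\frac{\log\log L}{\log L}}}+O(\log L)\]
points such that, whenever $\chi_{\widehat P}$ is realizable on top of $Q$, we have $|\alpha_j(Q)-\alpha_j(P)|=O(2^{-L})$ for all $j\in I$. The implied constants depend only on $P$.
\end{proposition}
\begin{proof}
Recall that $P=P_a$, so $a_j=\alpha_j(P)$ is a Cartesian coordinate of a point of $P$. Let $\beta=(\beta_1,\dots,\beta_t)$ be a transcendence basis of $\Q(a_j:j\in I)$. For $j\in I$, clearing denominators in the minimal polynomial of $a_j$ over $\Q(\beta)$ gives $f_j\in\Z[Y_1,\dots,Y_t,x]$ such that $a_j$ is a simple root of $f_j(\beta,\cdot)$. Fix rationals $a_j^-<a_j<a_j^+$ such that $\partial_xf_j(\beta,\cdot)$ has no zero on $[a_j^-,a_j^+]$. Let $W$ and $\Pi$ be given by Proposition~\ref{p:store} for $\beta$. If $t=0$, take both to be empty.

\medskip

For $z\in\R^d$ let $\bar z:=(z_1+\dots+z_d)/(d+1)$. The affine functions
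\[\lambda_0(z):=\frac{1-\eta\bar z}{d+1},\qquad\lambda_i(z):=\lambda_0(z)+\frac{\eta z_i}{d+1}\quad(1\le i\le d)\]
sum to $1$ and determine $z$, so they are the barycentric coordinates of a simplex. With $u:=0$, this simplex forms a frame $F$ that encloses $P$, and
\[\gamma_F(z)=\one+\frac{\eta z}{1-\eta\bar z}.\]
Let $Z$ be the extension of $P$ by the points $\gamma_F^{-1}(W)$. We let $\Pi$ act on the input points with labels in $W$, and append $O(\log L)$ instructions to it. These write the input point with label $i\in X$ as $\one+\eta\tilde q_i$ and compute $\tilde q_i$. With $\tilde a:=(\tilde q_{d+1},\dots,\tilde q_{n-1})\in\R^m$, they then test that
\begin{itemize}
\item[(T1)] $\|\tilde q_i\|<C$ for all $i\in X$;
\item[(T2)] $\|\tilde q_0\|<\varepsilon$, and $\|\tilde q_i-e_i\|<\varepsilon$ for $1\le i\le d$;
\item[(T3)] $a_j^-<\tilde a_j<a_j^+$ and $|f_j(Y_1,\dots,Y_t,\tilde a_j)|<C\varepsilon$ for all $j\in I$.
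\end{itemize}
On the input $\gamma_F(Z)$ we have $\tilde q_i=p_i+O(\eta)$ and $|Y_i-\beta_i|\le2\varepsilon$. So this input is accepted if $C$ is a large enough integer, independent of $L$. The set of constants does not depend on $L$ either. Let $\widehat P$ be given by Lemma~\ref{l:program}. It has the announced size by Proposition~\ref{p:store}(a), since $\log N=\log L-3\log\log L-O(1)$.

\medskip

Suppose that $\chi_{\widehat P}$ is realizable on top of $Q$. Take $Z'$ and $F'=(v'_0,\dots,v_d',u')$ from Lemma~\ref{l:program}, and consider the run of the program on $\gamma_{F'}(Z')$. By Proposition~\ref{p:store}(c) and (T3), we have $f_j(\beta,\tilde a_j)=O(\varepsilon)$. The mean value theorem on $[a_j^-,a_j^+]$ then gives
\begin{equation}\label{eq:root}
\tilde a_j=a_j+O(\varepsilon)\qquad(j\in I).
\end{equation}
Let $\mu_0,\dots,\mu_d$ be the barycentric coordinates of $u'$ in $F'$. They are positive and sum to $1$, so the affine map $\psi(y):=u'+\eta\sum_{h=1}^d\mu_hy_h(v'_h-u')$ is invertible. The point $\gamma_{F'}^{-1}(\one+\eta y)$ has barycentric coordinates proportional to $(\mu_0,\mu_1(1+\eta y_1),\dots,\mu_d(1+\eta y_d))$, that is,
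\[\gamma_{F'}^{-1}(\one+\eta y)=\psi\pth{\frac y{1+\eta\sum_{h=1}^d\mu_hy_h}}.\]
With (T1) this shows that $\psi^{-1}(q_i)=\tilde q_i+O(\eta)$, with a constant independent of $F'$. So $\psi^{-1}(Q)$ is bounded and, by (T2), its first $d+1$ points are within $O(\varepsilon)$ of $0,e_1,\dots,e_d$. Consequently $\alpha(Q)=\alpha(\psi^{-1}(Q))=\tilde a+O(\varepsilon)$, and~\eqref{eq:root} concludes the proof.
\end{proof}

\section{Lower bounds}\label{s:lower}

The first lemma says that few subsets of the parameter space can be singled out by $k$ points.

\begin{lemma}\label{l:count}
There is a constant $C=C(n,d)\geq 1$ such that the following holds with $R_k:=C^kk^{(d^2-1)k}$. For every affine subspace $E\subseteq\R^m$ of positive dimension and every $k\ge1$, there is a family $\mathcal T_k$ of at most $R_k$ connected semi-algebraic subsets of $E$ with this property: if $a\in E$ and $\widehat P$ extends $P_a$ by at most $k$ points, then $a$ lies in some $\Theta\in\mathcal T_k$ such that $\chi_{\widehat P}$ is realizable on top of $P_{a'}$ for all $a'\in\Theta$.
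\end{lemma}
\begin{proof}
For $0\le j\le k$, view a point $(a,z_1,\dots,z_j)$ of $E\times(\R^d)^j$ as an extension of $P_a$, and consider the cells of the determinants that define its chirotope. Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates relative to $p_0,\dots,p_d$. The chirotope records the signs of
\begin{equation}\label{eq:minors}
\lambda_h(z)\qquad\text{and}\qquad\lambda_h(z)\lambda_i(z')-\lambda_i(z)\lambda_h(z')
\end{equation}
for all added points $z,z'$. Indeed, up to a constant factor, these are the determinants obtained by substituting $z$ for $p_h$, or $z,z'$ for $p_h,p_i$, in the basis. In particular the chirotope records whether $z=z'$. Call a cell \emph{simple} if its added points are pairwise distinct, and let $\mathcal T_k$ be the family of projections to $E$ of the simple cells, for all $j\le k$. It has the required property, since repeated added points can be deleted and afterwards restored as repetitions.

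We claim that permutations of the $j$ added points act freely on simple cells. Suppose that a permutation $\pi$ preserves a simple cell, and hence its chirotope. Take a configuration in that cell and a cycle $z^{(1)},\dots,z^{(r)}$ of $\pi$. Choose $h$ with $\lambda_h(z^{(1)})\ne0$. Then $\lambda_h$ has the same nonzero sign along the cycle. By~\eqref{eq:minors}, for each $i$ the increments of $\lambda_i/\lambda_h$ between cyclically consecutive points all have the same sign. They sum to zero, so they vanish. Thus the points of the cycle coincide and $r=1$, proving the claim.

For $j\ge1$, apply (F1) with $\Delta=d$, $s'=(n+j)^{d+1}$ and $dj\le v\le dj+m$. It gives at most $(O(j^d))^{dj+m}=2^{O(j)}j^{d^2j}$ cells. The $j!\ge(j/e)^j$ simple cells of an orbit have the same projection, so there are at most $2^{O(j)}j^{(d^2-1)j}$ projections. For $j=0$ there are $O(1)$ cells. Summing over $j$ gives the bound.
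\end{proof}

\begin{lemma}\label{l:lowerone}
Let $1\le t\le m$ and $E:=\R^t\times\{0\}^{m-t}$. For almost every $a\in E$,
\[\kappa(P_a,\varepsilon)\ge\frac t{d^2-1}\cdot\frac L{\log L}\pth{1+\frac{\log\log L-O(1)}{\log L}}.\]
\end{lemma}
\begin{proof}
Let $r_k:=(2^kR_k)^{-1/t}$. The members of $\mathcal T_k$ of diameter at most $r_k$ cover a subset of $E$ of measure at most $R_kr_k^t=2^{-k}$. By the Borel--Cantelli lemma, for almost every $a$ there is a $k_0$ such that $a$ lies in no such member for any $k\ge k_0$.

Fix such an $a$, a small $\varepsilon$, and an $\varepsilon$-rigid extension of $P_a$ by $k$ points. Put $k':=\max(k,k_0)$. By Lemmas~\ref{l:count} and~\ref{l:dist}, $a$ lies in a member of $\mathcal T_{k'}$ of diameter at most $2c\varepsilon$, so $2c\varepsilon>r_{k'}$. For small $\varepsilon$ this forces $k'=k$, and taking logarithms gives
\[tL\le(d^2-1)\,k\,(\log k+O(1)).\]
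If $k\ge tL/\log L$ we are done. Otherwise $\log k\le\log L-\log\log L+O(1)$, and the statement follows from the last display.
\end{proof}

\begin{lemma}\label{l:lowerall}
For almost every $a\in\R^m$ we have $\rho_k(P_a)\ge k^{-(d^2-1)k}2^{-O(k)}$.
\end{lemma}
\begin{proof}
Let $w:=(1,0,\dots,0)\in\R^m$ and $r_k:=2^{-k}/R_k$. The set $G_k$ of those $a$ for which $P_{a+r_kw}\notin[P_a]_k$ is semi-algebraic, by the Tarski--Seidenberg theorem. Apply Lemma~\ref{l:count} to a line $E$ with direction $w$. The members of $\mathcal T_k$ are intervals, and each $a\in G_k\cap E$ lies in one that does not contain $a+r_kw$. Hence $G_k\cap E$ has length at most $R_kr_k=2^{-k}$. By the Borel--Cantelli lemma, the Borel set $\limsup_kG_k$ meets every such line in a null set, so it is null by Fubini's theorem. For $a$ outside it and $k$ large, $P_{a+r_kw}\in[P_a]_k$, and Lemma~\ref{l:dist} gives $\rho_k(P_a)\ge r_k/c$.
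\end{proof}

\begin{lemma}\label{l:loweralg}
If $P$ has at least $d+2$ distinct points, then $\kappa(P,\varepsilon)=\Omega(\log L)$.
\end{lemma}
\begin{proof}
Let $\widehat P$ be an $\varepsilon$-rigid extension of $P$ by $k$ points. Some point $p$ of $P$ differs from $p_0,\dots,p_d$, so it has at least two nonzero barycentric coordinates in this basis. Let $\lambda_h$ be one of them. Consider the projective map that multiplies $\lambda_h$ by $1+\delta$ and then rescales the coordinates to sum to $1$. For small $\delta>0$ it fixes the basis, moves $p$, and preserves $\chi_{\widehat P}$.

The following system therefore has a solution: two configurations $P_a$ and $P_{a'}$ both have an extension with chirotope $\chi_{\widehat P}$, and $y\,\|a-a'\|_2^2=1$. Its unknowns are $a$, $a'$, $y$ and the $2k$ added points. It prescribes the signs of integer polynomials in $O(k+1)$ variables, whose degrees and coefficients are bounded in terms of $d$. By (F2), it has a solution with $y\le2^{2^{O(k+1)}}$. On the other hand, Lemma~\ref{l:dist} gives $\|a-a'\|_2=O(\varepsilon)$ for every solution. So $L\le2^{O(k+1)}$.
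\end{proof}

\section{Proof of Theorems~\ref{t:main}, \ref{t:alg} and~\ref{t:all}}\label{s:proofs}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:alg}]
Let $t\le m$ be the transcendence degree of $P$. Apply Proposition~\ref{p:upper} with $I=\{1,\dots,m\}$ and with the integer $\lceil\log\frac1\varepsilon\rceil+C$ in the role of $L$. By Lemma~\ref{l:dist}, the resulting generic extension is $\varepsilon$-rigid if $C=C(P)$ is large enough. This proves~\eqref{eq:upper} and the upper bounds in Theorem~\ref{t:alg}(i) and~(ii).

Lemma~\ref{l:lowerone} with $t=m$ is~\eqref{eq:lower}. For any $1\le t\le m$, the configuration $P_a$ has transcendence degree $t$ for almost every $a\in\R^t\times\{0\}^{m-t}$, so the same lemma completes Theorem~\ref{t:alg}(i). Part~(iii) is Lemma~\ref{l:loweralg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The lower bound is Lemma~\ref{l:lowerall}. For the upper bound, apply Proposition~\ref{p:upper} to each singleton $I=\{j\}$, for which $t\le1$. For large $L$ this gives $m$ generic extensions, each by at most
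\[\frac1{d^2-1}\cdot\frac L{\log L}\pth{1+C\,\frac{\log\log L}{\log L}}\]
points, where $C=C(P)$. Take $L:=\lfloor(d^2-1)\,k\,(\log k-C\log\log k)\rfloor$. For large $k$ we have $L\ge k$, so this number is at most
\[k\pth{1-C\,\frac{\log\log k}{\log k}}\pth{1+C\,\frac{\log\log k}{\log k}}\le k.\]
If $Q\in[P]^\gen_k$, the chirotopes of all $m$ extensions are thus realizable on top of $Q$. Hence $\|\alpha(Q)-\alpha(P)\|=O(2^{-L})$, and Lemma~\ref{l:dist} gives $\dist(P,Q)\le k^{-(d^2-1)k}(\log k)^{O(k)}$.
\end{proof}

\end{document}
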